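\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Arbitrary groups acting on quasitrees with a locally finite orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An action of a finitely generated group on a quasitree with a locally finite
orbit is known to reduce, via a coarse equivariant quasi-isometric embedding,
to an action on a locally finite tree. We determine exactly how far finite
generation can be dropped. For any group we construct a locally finite tree
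which recovers the orbit up to coarse equivalence, the orbits of finitely
generated subgroups up to quasi-isometry and, if the quasitree is proper, the
action on the limit set.

We then show that all such actions of $G$ with stabilisers commensurable with
$K$ reduce to trees if and only if $G$ splits as a finite graph of groups in
which the edge groups are commensurable with $K$ and every element of a
vertex group has a positive power in $K$.
\end{abstract}

\section{Introduction}

This paper concerns isometric actions of abstract groups, which need not be
finitely generated or even countable, on quasitrees. By a quasitree we mean
any geodesic metric space $Q$, proper or not, that is quasi-isometric to a
simplicial tree. Given an action of $G$ on $Q$, one would like it to reduce
to an action on a tree $T$, meaning that there is a coarse $G$-equivariant
quasi-isometric embedding of $T$ in $Q$. Some hypothesis is needed for this,
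as is shown by the actions obtained from quasi-morphisms in \cite{man}.

The basic positive result is due to Mosher, Sageev and Whyte \cite{msw}, who
treated cobounded quasi-actions on bounded valence bushy trees. Button used it
in \cite{but1} Theorem 6.3 to show that if $G$ is finitely generated and has a
locally finite orbit in $Q$ then the action reduces to a cobounded one on a
bounded valence tree. In \cite{but2} he extended this to quasi-actions and
weakened finite generation to coarse connectedness of the orbits. Cobounded
quasi-actions on proper hyperbolic spaces are studied by Margolis in
\cite{mar}. In all of these theorems the orbits are coarse connected, so they
apply to no metrically proper action of an infinitely generated group.

This leaves two questions. Does a locally finite orbit, on its own, give rise
to a tree which models the action? And for which groups can that tree be
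quasi-isometrically embedded? We answer both.

Sections 2 and 3 contain background and some results on cuts of an orbit.
In Section 4 we prove Theorem \ref{tree}, which makes no assumption on the
group. It says that an infinite, locally finite orbit $O$ in a quasitree is
equivariantly the set of leaves of a locally finite tree $T$. The inclusion of
$O$ in $T$ is a coarse embedding and is a quasi-isometric embedding on every
coarse connected subset. It extends to a topological embedding of the limit
set in $\partial T$, which is onto if $Q$ is proper. For a finitely generated
group this returns \cite{but1} Theorem 6.3.

Our main tool is the structure tree theorem of Dicks and Dunwoody \cite{dd}.
We apply it to cube complexes built as in \cite{sag} (compare Niblo's proof
of Stallings' theorem in \cite{nib}). The difficulty is that we need
infinitely many orbits of cuts, and an increasing union of nested families
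need not define a tree. The same difficulty arises for canonical tree
decompositions. There Jacobs and Knappe have overcome it for locally finite
graphs that have no thick ends \cite{jk1} or are chordal \cite{jk2}, but
even a locally finite quasitree need have neither property.

Sections 5 and 6 deal with the second question. Let $K$ be the stabiliser of
a point of $O$. We call $(G,K)$ geometrically finite if $G$ splits as a finite
graph of groups with edge groups commensurable with $K$, such that each element
of a vertex group has a positive power in $K$. (The name is suggested by
Bowditch's work \cite{bow} on convergence actions on Cantor sets.) Our main
result is Theorem \ref{main}: every action of $G$ on a quasitree having a
locally finite orbit with stabilisers commensurable with $K$ reduces to a
locally finite tree if and only if $(G,K)$ is geometrically finite. Thus
reduction holds for many infinitely generated groups, for instance for all
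metrically proper actions of $SL(2,{\mathbb F}_q[t])$. On the other hand,
whenever the condition fails there is an action on a locally finite quasitree
whose translation lengths are not comparable with those of any action on an
$\R$-tree. In particular this happens for a free action of the free group of
countably infinite rank. The criterion is one on the pair $(G,K)$: when it
fails, we do not attempt to list those individual actions that still reduce.

Finally in Section 7 we show that both theorems apply to any quasi-action on a
quasitree whose quasi-orbits embed quasi-isometrically in a proper metric
space, unless these quasi-orbits are quasi-isometric to $\R$.

\section{Quasitrees and locally finite orbits}

Trees are simplicial, and groups act on them by automorphisms, unless we speak
of $\R$-trees. A map $F$ between metric spaces with isometric $G$-actions is
{\bf coarse $G$-equivariant} if $d(F(gy),gF(y))$ is bounded independently of
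$g$ and $y$. It is a {\bf coarse embedding} if $d(F(y),F(z))$ is bounded above
and below by increasing functions of $d(y,z)$ which tend to infinity. As in
\cite{but2}, an action on $Q$ {\bf reduces} to an action on $T$ if there is a
coarse $G$-equivariant quasi-isometric embedding from $T$ to $Q$. We write
$\tau_Q(g)=\lim d(x,g^nx)/n$ for the stable translation length.

By Manning's bottleneck criterion (\cite{man} Theorem 4.6), a geodesic space is
a quasitree if and only if any two points have a midpoint that is uniformly
close to all paths between them. Moreover for a quasitree $Q$ there is an
integer $C\geq 1$ such that, for every point $p$ on every geodesic $[a,b]$,
each path from $a$ to $b$ meets the closed ball $B(p,C)$. Applying this to the
path $[a,c]\cup[c,b]$ gives
\begin{equation}\label{dist}
0\leq d(c,p)-\max\{d(c,a)-d(a,p),\,d(c,b)-d(b,p)\}\leq 2C
\end{equation}
for all $c\in Q$ and $p\in[a,b]$. In a tree the middle term is zero. It follows
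that the Gromov product $(a|b)_c=\frac12(d(a,c)+d(b,c)-d(a,b))$ satisfies
\begin{equation}\label{grom}
(a|b)_c\leq d(c,[a,b])\leq (a|b)_c+2C.
\end{equation}

Until Section 7, $G$ is a group acting by isometries on $Q$ and $O=G\cdot x_0$
is a {\bf locally finite orbit}, so that bounded subsets of $O$ are finite. We
let $K$ be the stabiliser of $x_0$ and $\Lambda\subseteq\partial Q$ the limit
set. A subgroup of $G$ will be called {\bf small} if it is commensurable
with $K$. The stabiliser of any point of $O$ has finite orbits on $O$, so all
of these stabilisers are small and conjugates of small subgroups are small.
The following will be used without comment.

\begin{lem}
(i) A subgroup $L$ that contains a small subgroup is itself small if and only
if $L\cdot x_0$ is finite.\\
(ii) If $G$ acts on a tree with small edge stabilisers then every small
subgroup fixes a point. If also the number of edge orbits is finite and non
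zero, then a vertex has finite valence if and only if its stabiliser is
small.\\
(iii) An element is elliptic on $Q$ if and only if it has a positive power in
$K$. The same holds on any locally finite $G$-tree with small vertex
stabilisers.
\end{lem}
\begin{proof}
Parts (i) and (iii) follow from Orbit - Stabiliser, as bounded orbits are
finite. In (ii) a small subgroup has finite orbits on the edges, so it fixes a
point. If there are finitely many edge orbits then each vertex stabiliser
$G_v$ has finitely many orbits on the edges at $v$, and these are finite
exactly when $G_v$ is small.
\end{proof}

For $n\in\N$ we use the {\bf Rips orbit graph} $\Gamma_n$ of \cite{but1}. It
has vertex set $O$, with distinct points joined when they are at distance at
most $n$. Let $O_n$ be the vertex set of the component containing $x_0$. Note
that $gx_0\in O_n$ implies $gO_n=O_n$. A subset of $O$ is {\bf coarse
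connected} if it spans a connected subgraph of some $\Gamma_n$. On replacing
the edges of a path in $\Gamma_n$ by geodesics, the bottleneck property gives
\begin{equation}\label{qc}
d(p,O_n)\leq n+C\qquad\mbox{whenever }x,y\in O_n\mbox{ and }p\in[x,y].
\end{equation}

\section{Cuts of an orbit}

In this section and the next we assume that $O$ is infinite. For $A\subseteq O$
put $A^*=O\setminus A$ and let $\delta_nA$ be the set of edges of $\Gamma_n$
joining $A$ to $A^*$. We say that $A$ is {\bf $n$-saturated} if $\delta_nA$ is
empty. The $n$-saturated sets form a $G$-invariant Boolean algebra. Two subsets
$A,B$ are {\bf nested} if one of $A\cap B$, $A\cap B^*$, $A^*\cap B$,
$A^*\cap B^*$ is empty, and otherwise they {\bf cross}.

\begin{defn}
A {\bf cut} is a subset $A$ of $O$ whose stabiliser $G_A$ contains a small
subgroup, and for which there is $D$ with $(a|b)_{x_0}\leq D$ for all $a\in A$
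and $b\in A^*$.
\end{defn}
Changing the base point only changes $D$. Hence the cuts also form a
$G$-invariant Boolean algebra, and it contains the finite sets. Both ends of an
edge in $\delta_nA$ lie within $D+n$ of $x_0$, so $\delta_nA$ is finite. If the
cut $A$ is {\bf proper}, that is neither $\emptyset$ nor $O$, then some
$\delta_nA$ is non empty and so $G_A$ is small.

\begin{lem}\label{fin}
Let $\cW$ be a union of finitely many $G$-orbits of cuts. Then two given points
of $O$ are separated by only finitely many members of $\cW$, and a given cut
crosses only finitely many members of $\cW$.
\end{lem}
\begin{proof}
Let $A,B$ be cuts with constant $D$. For any $r$, the elements $g$ with
$d(x_0,gx_0)\leq r$ form finitely many cosets $gK$, so they give only finitely
many translates $gB$. If $gB$ separates $x$ from $y$ then
$d(gx_0,x)\leq D+d(x,y)$, which proves the first claim.

Now suppose $d(x_0,gx_0)>2D$. For any $z\in O$ we have
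\[(z|gx_0)_{x_0}+(z|x_0)_{gx_0}=d(x_0,gx_0),\]
so one of these two terms exceeds $D$. Thus $z$ is on the same side of $A$ as
$gx_0$, or on the same side of $gB$ as $x_0$. Hence $A$ and $gB$ are nested.
\end{proof}

A {\bf tree system} is a $G$-invariant set $\cE$ of pairwise nested proper cuts
which is closed under complements, contains the singletons, and has only
finitely many members separating any two given points. It is {\bf cofinite} if
it consists of finitely many orbits, in which case the separation condition is
automatic by Lemma \ref{fin}.

By Dunwoody's construction (see \cite{dd} Chapter II), a tree system is the
oriented edge set of a $G$-tree $T(\cE)$. The set of leaves of this tree is
$O$, and the cut corresponding to an oriented edge is the set of leaves it
points towards. Thus edge stabilisers are small and every vertex lies on a
geodesic between two leaves. If $\cE\subseteq\cE'$ then $T(\cE)$ is obtained
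from $T(\cE')$ by collapsing the extra edges. A {\bf branch} at a vertex $v$ is
the set of leaves reached from $v$ through a given edge at $v$.

To enlarge tree systems we use the following. A set $B$ of vertices in a graph
is {\bf tight} if both $B$ and its complement span connected subgraphs, and
$\delta B$ denotes the set of edges between the two.

\begin{thm}\label{ddt} (\cite{dd} Theorem II.2.20, see also \cite{tw})\\
Let $Y$ be a connected graph, not necessarily locally finite, and let $k\in\N$.
There is an $Aut(Y)$-invariant family of pairwise nested tight sets $B$ with
$|\delta B|\leq k$ which generates a Boolean algebra containing every set of
vertices $B'$ with $|\delta B'|\leq k$.
\end{thm}

\begin{lem}\label{uncross}
Let $\cE$ be a cofinite tree system and let $\cW$ be a union of finitely many
orbits of cuts, each nested with every member of $\cE$. Then there is a
$G$-invariant set $\cF$ of cuts, generating the same Boolean algebra as $\cW$,
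such that $\cE\cup\cF$ is a cofinite tree system.
\end{lem}
\begin{proof}
We may assume that $\cW$ consists of proper cuts and is closed under
complements. By Lemma \ref{fin}, $\cE\cup\cW$ makes $O$ into a space with walls.
Let $Y'$ be the 1-skeleton of the dual CAT(0) cube complex (\cite{sag},
\cite{nica}). This is a connected $G$-graph with an equivariant map from $O$
to its vertices. Its halfspaces are convex and pull back to the members of
$\cE\cup\cW$, and two hyperplanes cross exactly when their cuts do.

An edge dual to a hyperplane $H$ is determined by its position relative to the
hyperplanes crossing $H$. So by Lemma \ref{fin} there is $k$ such that every
hyperplane is dual to at most $k$ edges. A member of $\cE$ crosses nothing,
so its hyperplane is dual to a single separating edge.

Form $Y$ from $Y'$ by contracting the edges coming from $\cE\setminus\cW$ and
apply Theorem \ref{ddt}. Finitely many $G$-orbits of the resulting family
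suffice to generate the halfspaces coming from $\cW$. Pull these orbits back to
$Y'$, where they are still tight, and then to $O$. Let $\cF$ consist of the
proper subsets so obtained and their complements. Then $\cF$ is nested and the
algebra it generates contains $\cW$.

Let $B$ be one of these tight sets in $Y'$. The edges of $\delta B$ are dual to
finitely many hyperplanes, all coming from $\cW$. These hyperplanes divide the
vertices of $Y'$ into finitely many convex sets, each of which is connected and
contains no edge of $\delta B$. So $B$ is a union of some of them. Hence $\cF$
lies in the algebra generated by $\cW$ and in particular consists of cuts.

Finally let $e$ be the separating edge given by a member of $\cE$. Either $B$
or its complement fails to contain both ends of $e$. Being connected, that set
lies on one side of $e$. So $\cE\cup\cF$ is nested.
\end{proof}

Next we remove the requirement of being nested with $\cE$, whilst keeping
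control of saturation.

\begin{prop}\label{enl}
Given a cofinite tree system $\cE$ and $n\in\N$, there is $n'\in\N$ with the
following property. For any finite set $\cA$ of cuts there is a $G$-invariant
set $\cF$, generating an algebra that contains $\cA$, such that $\cE\cup\cF$ is
a cofinite tree system. If the members of $\cA$ are $n'$-saturated then those
of $\cF$ can be taken to be $n$-saturated.
\end{prop}
\begin{proof}
By Lemma \ref{uncross} it is enough to write a proper cut $A$ as a Boolean
combination of finitely many cuts which are nested with $\cE$, and which are
$n$-saturated if $A$ is $n'$-saturated.

Increase $n$ so that $\delta_nE\neq\emptyset$ for all $E\in\cE$. For an edge
$e$ of $T(\cE)$, let $E_e$ be the set of leaves that $e$ separates from $x_0$
and let $Z_e$ be the set of ends of edges in $\delta_nE_e$. By cofiniteness we
can take $n'$ to bound the diameters of all the $Z_e$. Choose
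$z_e\in Z_e\cap E_e$, except that we put $z_e=x_0\in Z_e$ for the edge at the
leaf $x_0$. Colour $e$ black if $z_e\in A$ and white otherwise. Thus the edge
at any leaf $x$ is black exactly when $x\in A$. For each vertex $v$ that is not
a leaf, let $A_v$ be the union of those branches at $v$ whose first edge is
black. Any union of branches at a vertex is nested with $\cE$.

By Lemma \ref{fin} there is a finite subtree $S$ containing $x_0$, a leaf on
the other side of $A$ from $x_0$, and all edges $e$ such that $E_e$ crosses
$A$. If $e$ is not in $S$ then $E_e^*$ meets both $A$ and $A^*$, so $E_e$ lies
in $A$ or in $A^*$. Hence $e$ and all edges beyond it have the same colour.
So for $v\notin S$ the set $A_v$ is $\emptyset$ or $O$. For $v\in S$ it agrees
with $A$ outside finitely many branches at $v$, and therefore is a cut.

The set $A_v$ separates two leaves $x,y$ exactly when the geodesic between them
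changes colour at $v$. The number of such changes is odd exactly when $A$
separates $x$ from $y$. So the symmetric difference of the $A_v$ with $v\in S$
is $A$ or $A^*$.

Now suppose that $A$ is $n'$-saturated, so each $Z_e$ lies on one side of $A$.
If $x,y$ are adjacent in $\Gamma_n$ and lie in different branches at $v$, with
first edges $e$ and $e'$, then $x\in Z_e\cap Z_{e'}$. Thus $e$ and $e'$ have
the same colour, and so $A_v$ is $n$-saturated.
\end{proof}

\section{Trees for arbitrary groups}

The geometry of $Q$ supplies many cuts. For $x\in O$ and $r>0$, the
{\bf $r$-pieces at $x$} are the singletons in $O\cap B(x,r)$, together with the
non empty intersections of $O$ with path components of $Q\setminus B(x,r)$.
They partition $O$, and a geodesic between points of different pieces meets
$B(x,r)$. The piece containing $y$ is preserved by $G_x\cap G_y$. Thus each
piece is a cut by (\ref{grom}).

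There may be infinitely many $r$-pieces at $x_0$, but only finitely many meet a
given $O_m$. Indeed a path in $\Gamma_m$ starting at $x_0$ first enters a piece
at a point within $r+m$ of $x_0$.

\begin{lem}\label{out}
For each $n$ there is $m$ and a finite set $\cA$ of $n$-saturated cuts such
that every point of $O\setminus O_m$ is separated from $x_0$ by a translate of
a member of $\cA$.
\end{lem}
\begin{proof}
Put $h=n+C+1$, $r=h+C$ and $m=2h+1$, so that $m\geq r+n$. Let $\cA$ consist of
all $n$-saturated unions of those $r$-pieces at $x_0$ which meet $O_m$.

Take $y\in O\setminus O_m$. If $[x_0,y]$ stayed within $h$ of $O$ then
sampling it at intervals of length at most 1 would give $y\in O_m$. So there is
a first point $p$ on it with $d(p,O)=h$. Choose $x=gx_0$ with $d(p,x)=h$. The
same sampling shows that $x\in O_m$.

Let $U$ be the set of points of $O$ in the same path component of
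$Q\setminus B(p,C)$ as $x_0$. Then $y\notin U$ by the bottleneck property. The
set $U$ is $n$-saturated because $h>n+C$, and it is a union of $r$-pieces at
$x$ because $B(p,C)\subseteq B(x,r)$.

Let $V$ be the union of the $r$-pieces at $x$ which meet $O_m$. An edge of
$\Gamma_n$ joining different pieces has both ends within $r+n\leq m$ of $x$,
hence in $O_m$. So $V$ is $n$-saturated too. As $gO_m=O_m$, we have
$U\cap V\in g\cA$, and this set contains $x_0$ but not $y$.
\end{proof}

\begin{lem}\label{in}
For each $m$ there is a finite set $\cA$ of cuts with the following property.
If $\cA$ lies in the algebra generated by a tree system $\cE$ then there is
$c>0$ such that $d_{T(\cE)}(x_0,y)\geq c\,d(x_0,y)$ for all $y\in O_m$.
\end{lem}
\begin{proof}
Put $r=m+2C$ and let $\cA$ be the set of $r$-pieces at $x_0$ which meet $O_m$.
Take a finite subset $\cE_0$ of $\cE$ generating an algebra that contains
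$\cA$.

Given $y\neq x_0$ in $O_m$, choose points $p_1,\ldots,p_j$ on $[x_0,y]$ which
are at least $3r$ apart, with $j\geq d(x_0,y)/(3r)$. By (\ref{qc}) there are
points $x_i=g_ix_0\in O_m$ with $d(x_i,p_i)\leq m+C$, and these are distinct.
Since $B(p_i,C)\subseteq B(x_i,r)$, the points $x_0$ and $y$ are in different
$r$-pieces at $x_i$. So they are separated by a member of $g_i\cA$, hence by
$g_iE$ for some $E\in\cE_0$.

If $g_iE=g_lE$ then $x_l\in g_iG_E\cdot x_0$. Thus each member of $\cE$ occurs
for at most $N=\sum_{E\in\cE_0}|G_E\cdot x_0|$ values of $i$. Consequently at
least $j/(2N)$ edges of $T(\cE)$ separate $x_0$ from $y$.
\end{proof}

These two lemmas allow us to finish off the tree at one scale at a time.

\begin{prop}\label{step}
Given a cofinite tree system $\cE$, a cut $A$ and $n\in\N$, there is a cofinite
tree system $\cE'\supseteq\cE$, generating an algebra that contains $A$, with
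the following property. If two leaves are adjacent in $\Gamma_n$ then every
vertex on the geodesic between them in $T(\cE')$ has finite valence.
\end{prop}
\begin{proof}
Take $n'$ from Proposition \ref{enl} and apply Lemma \ref{out} to $n'$,
obtaining $m$ and $\cA$. Proposition \ref{enl} gives a cofinite tree system
$\cE\cup\cF$, where $\cF$ is $G$-invariant, consists of $n$-saturated cuts and
separates $x_0$ from every point outside $O_m$. Use Proposition \ref{enl} again
to enlarge this to a cofinite tree system $\cE'$ whose algebra contains $A$
and the cuts given by Lemma \ref{in} for this $m$.

By transitivity we need only consider a vertex $v$ of $T(\cE')$ lying between
$x_0$ and one of its neighbours in $\Gamma_n$. By saturation, no edge from
$\cF$ separates $x_0$ from $v$. If $g\in G_v$ then no such edge separates
$gx_0$ from $v$ either, so $gx_0\in O_m$. But $G_v\cdot x_0$ is bounded in
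$T(\cE')$, so it is bounded in $Q$ by Lemma \ref{in}. Thus $G_v$ is small and
$v$ has finite valence.
\end{proof}

\begin{thm}\label{tree}
Let $G$ be any group acting by isometries on any quasitree $Q$, with an
infinite, locally finite orbit $O$ and limit set $\Lambda$. Then $G$ acts with
small stabilisers on a locally finite tree $T=T(\cE)$, whose set of leaves is
the $G$-set $O$, such that:\\
(i) The inclusion of $O$ in $T$ is a coarse embedding. It is a quasi-isometric
embedding on every coarse connected subset of $O$, in particular on each orbit
in $O$ of a finitely generated subgroup.\\
(ii) This inclusion extends to a $G$-equivariant topological embedding
$\nu:O\cup\Lambda\rightarrow O\cup\partial T$ with dense image. If
$O\cup\Lambda$ is compact, for instance if $Q$ is proper, then $\nu$ maps
$\Lambda$ homeomorphically onto $\partial T$.
\end{thm}
\begin{proof}
As $O$ is countable, we can list the $r$-pieces at $x_0$, over all positive
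integers $r$, as $A_1,A_2,\ldots$. Let $\cE_0$ consist of the singletons and
their complements. Obtain $\cE_n$ by applying Proposition \ref{step} to
$\cE_{n-1}$, $A_n$ and $n$, and put $\cE=\bigcup\cE_n$.

A member of $\cE\setminus\cE_n$ is an edge of some later tree, so it collapses
to a vertex $v$ of $T(\cE_n)$ and is a union of branches at $v$. If $v$ has
finite valence then there are only finitely many such unions. Now any two
leaves $x,y$ are adjacent in some $\Gamma_n$. A member of $\cE$ separating them
is an edge of the geodesic from $x$ to $y$ in $T(\cE_n)$, or else collapses to
one of its vertices. So there are finitely many such members and $\cE$ is a
tree system.

Put $T=T(\cE)$. Any vertex $w$ of $T$ lies between two leaves, so it collapses
to a vertex $v$ of finite valence in some $T(\cE_n)$. Each edge at $w$ either
collapses to $v$ or maps to an edge at $v$. Hence $T$ is locally finite. Its
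edge stabilisers are small, so its vertex stabilisers are too.

For (i), the two metrics on $O$ have finite balls and are invariant under a
transitive group, so the inclusion is a coarse embedding. A coarse connected
subset lies in a translate of some $O_m$, and the stabiliser of $O_m$ is
transitive on it. So it suffices to compare $d_T(x_0,y)$ with $d(x_0,y)$ for
$y\in O_m$. The cuts of Lemma \ref{in} were included in the algebra of $\cE$
for arbitrarily large $m$, since in the proof of Proposition \ref{step} we may
take $n'\geq n$ and then $m>n$. This gives a linear lower bound. By (\ref{qc})
there is a path from $x_0$ to $y$ in $\Gamma_{2m+2C+1}$ with at most
$d(x_0,y)+1$ edges, which gives a linear upper bound.

For (ii), if $A$ is a cut then the bound on Gromov products shows that $A$ and
$A^*$ have disjoint closures in $O\cup\Lambda$. Thus the closure
$\overline{A}$ is open. A sequence in $O$ tending to $\xi\in\Lambda$ therefore
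ends up on one side of each edge of $T$, and this side depends only on $\xi$.
As $T$ is locally finite, the sequence tends to an end $\nu(\xi)$. The map
$\nu$ is equivariant. It is continuous because the sides of edges give a basis
for $O\cup\partial T$, whose preimages are the sets $\overline{E}$ for
$E\in\cE$.

By (\ref{grom}), a sequence in $O$ tending to $\xi$ ends up in a single
$r$-piece $P_r$ at $x_0$. Any $a,b\in P_r$ are joined by a path outside
$B(x_0,r)$, so $d(x_0,[a,b])\geq r-C$ and $(a|b)_{x_0}\geq r-3C$. Hence the
sets $\overline{P_r}$ form a neighbourhood basis at $\xi$. Each $P_r$ is a
Boolean combination of finitely many members of $\cE$, so $\overline{P_r}$ is
the preimage under $\nu$ of an open set. Thus $\nu$ is an embedding. Its image
is dense because there are leaves on both sides of every edge, and the last
statement follows.
\end{proof}

If $O=O_n$ for some $n$, as happens when $G$ is finitely generated, then $T$ is
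the union of the geodesics between leaves that are adjacent in $\Gamma_n$. So
$T$ has finitely many edge orbits and bounded valence, and by (i) it is
equivariantly quasi-isometric to $O$. This is the conclusion of \cite{but1}
Theorem 6.3. We also obtain a version of \cite{but1} Corollary 5.6 for
arbitrary groups.

\begin{co}\label{proper}
A group acting metrically properly on a quasitree acts with finite stabilisers
on a locally finite tree. If it is torsion free then it is free.
\end{co}
\begin{proof}
The finite case is trivial. Otherwise Theorem \ref{tree} applies with $K$
finite, and a group acting freely on a tree is free.
\end{proof}
This purely algebraic consequence is close to what is known about cohomological
dimension under coarse embeddings, for which see \cite{sau} and \cite{dun}.
What matters in the next section is the geometric information that the edges
of $T$ are cuts.

\section{Geometrically finite groups}

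\begin{defn}
The pair $(G,K)$ is {\bf geometrically finite} if $G$ acts on a tree with
finitely many orbits of edges and with small edge stabilisers, such that every
element fixing a vertex has a positive power in $K$.
\end{defn}
This depends only on $G$ and the commensurability class of $K$, and
subdividing the tree does not affect it. A vertex of such a tree will be called
a {\bf cusp} if its stabiliser is not small. We first show that the orbits of
cusp stabilisers are ultrametric up to an additive error.

\begin{lem}\label{para}
Let $L\leq G$ contain a small subgroup and consist of elliptic elements. Let
$\Omega_n$ be the component of $x_0$ in the subgraph of $\Gamma_n$ spanned by
$L\cdot x_0$, and let $L_n$ be its stabiliser in $L$. Then $\Omega_n$ has
diameter at most $n+6C$ in $Q$. Consequently $L$ is the increasing union of the
small subgroups $L_n$, and each small subgroup of $L$ lies in one of them.
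\end{lem}
\begin{proof}
Choose finitely many elements of $L$ taking $x_0$ to its neighbours in
$\Omega_n$. The subgroup they generate is transitive on the vertices of
$\Omega_n$. A finitely generated group of elliptic isometries of a quasitree
has bounded orbits (\cite{but1} Corollary 5.9), so $\Omega_n$ is finite.

Let $\Delta=d(a,b)$ be its diameter, where $a,b\in\Omega_n$, and let $p$ be the
midpoint of $[a,b]$. By the bottleneck property there is $c\in\Omega_n$ with
$d(c,p)\leq n/2+C$. By transitivity there is $c'\in\Omega_n$ with
$d(c,c')=\Delta$, whereas (\ref{dist}) gives $d(c',p)\leq\Delta/2+2C$. Hence
$\Delta\leq n+6C$. The remaining claims follow because
$L_n=\{g\in L\,|\,gx_0\in\Omega_n\}$ contains the small subgroup $L\cap K$.
\end{proof}

Next we show that geometric finiteness can be read off from any locally finite
tree with small stabilisers.

\begin{prop}\label{axes}
Let $G$ act on a locally finite tree $T$ with small vertex stabilisers. Then
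$(G,K)$ is geometrically finite if and only if there are finitely many orbits
of edges of $T$ such that the axis of every loxodromic element contains an edge
from one of them. In this case, collapsing all other edges gives a tree as in
the definition.
\end{prop}
\begin{proof}
Given such orbits, collapse all other edges. An element fixing a vertex of the
new tree preserves a subtree of $T$ that contains no axis, so it is elliptic.

Conversely let $R$ be a tree as in the definition. If $R$ is a point then there
are no loxodromic elements. Otherwise subdivide $R$ and $T$, so that there are
no inversions and no two cusps of $R$ are adjacent. Let $v$ be a cusp and
$L=G_v$. The subtrees of $T$ fixed by the groups $L_n$ of Lemma \ref{para} are
non empty, decreasing and have empty intersection. So they determine an end
$\xi_v$ of $T$ which is fixed by $L$.

Let $e_1,\ldots,e_k$ represent the $L$-orbits of edges at $v$ and choose
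$P=L_n$ properly containing every $G_{e_i}$. We claim that $v$ is the only
vertex of $R$ fixed by $P$. If not then $P$ fixes $ge_i$ for some $i$ and some
$g\in L$. Take a small subgroup $P'$ of $L$ containing both $P$ and $g$. Then
\[[P':G_{ge_i}]=[P':G_{e_i}]>[P':P],\]
contradicting $P\leq G_{ge_i}$.

Call an edge of $T$ {\it $v$-deep} if the cusp $v$ is the only vertex of $R$
fixed by its stabiliser. Now $P$ fixes a ray to $\xi_v$ pointwise, and every
small subgroup fixes some vertex of $R$. So all but finitely many edges of any
ray to $\xi_v$ are $v$-deep. If a $v$-deep edge and a $w$-deep edge share a
vertex $z$, then a vertex of $R$ fixed by $G_z$ must equal both $v$ and $w$.
It follows that no axis consists entirely of deep edges. Indeed these would all
be $v$-deep for the same $v$, and then the loxodromic element would fix $v$.

Map the non cusp vertices of $R$ equivariantly to vertices of $T$ and send each
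cusp $v$ to $\xi_v$. Each edge of $R$ then determines a segment or a ray in
$T$. The union of these is $G$-invariant, and it is connected because rays to
the same end meet. So it contains every axis. Each segment or ray has only
finitely many edges that are not deep, and $R$ has finitely many edge orbits.
Thus the edges of this union that are not deep form the required orbits.
\end{proof}

\begin{thm}\label{pos}
Let $G$ act by isometries on a quasitree $Q$ with a locally finite orbit having
point stabiliser $K$. If $(G,K)$ is geometrically finite then the action
reduces to an action on a locally finite tree.
\end{thm}
\begin{proof}
If $O$ is finite then a point will do. Otherwise apply Proposition \ref{axes}
to the tree of Theorem \ref{tree}, including the leaf edges amongst the chosen
orbits. This gives a cofinite tree system whose tree has only elliptic elements
in its vertex stabilisers. Let $R$ be the barycentric subdivision of this tree.
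Thus the leaves of $R$ are the points of $O$ and each edge of $R$ defines a
cut. Below, $\alpha\approx\beta$ means that $|\alpha-\beta|$ is bounded
independently of the vertices and group elements involved.

We first build the tree. Take one cusp $v$ from each orbit, put $L=G_v$ and let
$e_1,\ldots,e_k$ represent the $L$-orbits of edges at $v$. Choose $j_0$ so that
$L_{2j_0}$ contains every $G_{e_i}$. Let $T_v$ be the coset tree (see
\cite{ser} I.6.1) with vertex set $\bigsqcup_{j\geq j_0}L/L_{2j}$, in which
$gL_{2j}$ is joined to $gL_{2j+2}$. We call the vertices with $j=j_0$ its
{\it bottom} vertices. Replace $v$ by $T_v$, attaching $ge_i$ at $gL_{2j_0}$
for $g\in L$, and extend equivariantly to the other cusps. The result is a
locally finite $G$-tree $T'$, in which every segment extends to a geodesic
between two points of $O$. The bottom vertices and the non cusp vertices of $R$
will be called {\it core} vertices. They form finitely many orbits and have
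small stabilisers.

Next we define $f:T'\rightarrow Q$, for which it is enough to work with
vertices. Choose orbit representatives for the core vertices, including $x_0$
and the vertices $L_{2j_0}$. Write each core vertex as $gw$ with $w$ a
representative, and send it to $gx_0$. As stabilisers are small, this map is
coarse $G$-equivariant and its fibres have bounded size. It is the identity on
$O$.

The distance between bottom vertices $a=gL_{2j_0}$ and $b=g'L_{2j_0}$ is
$2(j-j_0)$, where $j\geq j_0$ is least such that $g^{-1}g'x_0\in\Omega_{2j}$.
So Lemma \ref{para} gives $d(fa,fb)\approx d_{T'}(a,b)$, and by translating
this holds at every cusp. Any other vertex $s$ of $T_v$ lies between two bottom
vertices $a,b$. Let $f(s)$ be the point of $[fa,fb]$ at distance
$\min\{d_{T'}(a,s),d(fa,fb)\}$ from $fa$. Using (\ref{dist}) both in $Q$ and
in $T_v$, we get $d(fs,fc)\approx d_{T'}(s,c)$ for all bottom vertices $c$.
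Using it again, we get
\begin{equation}\label{horo}
d(fs,ft)\approx d_{T'}(s,t)\qquad\mbox{for all }s,t\in T_v.
\end{equation}
The same calculation with $gf(s)$ in place of $f(gs)$ gives
$d(gf(s),f(gs))\approx 0$, so $f$ is coarse $G$-equivariant. By (\ref{horo})
and the fact that $R$ has finitely many edge orbits, $f$ sends adjacent
vertices a bounded distance apart. It remains to bound distances from below.

We claim that
\begin{equation}\label{str}
(fw'|fw'')_{fw}\approx 0\qquad\mbox{for core vertices }w,w',w''
\mbox{ with }w\in[w',w''].
\end{equation}
First let $w',w''$ be distinct points of $O$. A bottom vertex has valence 1 in
its $T_v$, so $[w',w'']$ contains an edge $e$ of $R$ incident with $w$. The cut
defined by $e$ separates $w'$ from $w''$, and there are finitely many orbits of
pairs $(w,e)$. So the claim follows from the definition of a cut. In general,
there is $\rho$ such that every core vertex is within $\rho$ of $O$ in $T'$. If
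$w'$ or $w''$ is within $\rho$ of $w$ then the claim is clear. If not, replace
them by points of $O$ within distance $\rho$, noting that $w$ still lies
between these.

Now take any vertices $s,t$. They lie in this order on a geodesic in $T'$ from
some $x\in O$ to some $y\in O$. Let $x=w_0,\ldots,w_l=y$ be the core vertices
along it and put $\phi(u)=d(x,fu)$. By (\ref{str}),
\begin{equation}\label{mono}
\phi(w_j)-\phi(w_i)\approx d(fw_i,fw_j)\qquad\mbox{for }i\leq j.
\end{equation}
The segment $[w_i,w_{i+1}]$ is an edge or lies in some $T_v$, so
$\phi(w_{i+1})-\phi(w_i)\approx d_{T'}(w_i,w_{i+1})$. For $u$ on this segment
we have
\[\phi(w_{i+1})-d(fu,fw_{i+1})\leq\phi(u)\leq\phi(w_i)+d(fw_i,fu),\]
and hence $\phi(u)\approx\phi(w_i)+d_{T'}(w_i,u)$. So if $[s,t]$ contains $N$
core vertices then, for a constant $D_1$,
\[d_{T'}(s,t)\leq\phi(t)-\phi(s)+D_1(N+1).\]

By (\ref{mono}), the values of $\phi$ at these $N$ vertices lie between
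$\phi(s)-D_2$ and $\phi(t)+D_2$ for a constant $D_2$. Also by (\ref{mono}),
those $w_i$ with $\phi(w_i)$ in a given unit interval are mapped by $f$ into a
subset of $O$ of bounded diameter. Such a subset has bounded size, as do the
fibres of $f$ on core vertices. Thus $N\leq D_3(|\phi(t)-\phi(s)|+1)$ for a
constant $D_3$. Since $|\phi(t)-\phi(s)|\leq d(fs,ft)$, we conclude that $f$ is
a quasi-isometric embedding.
\end{proof}

The conclusion cannot be strengthened to a cobounded action, since that would
force $O$ to be coarse connected. Nor can we ask for bounded valence. The
locally finite group $C_2\times C_3\times C_5\times\cdots$ (restricted product)
is geometrically finite with $K$ trivial, but it is shown at the end of
\cite{but1} Section 6 to have no unbounded action on a bounded valence tree.

\section{Actions that do not reduce to trees}

We now show that geometric finiteness is needed for every group. The
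obstruction is the following fact from \cite{cm} Section 1: if $g,h$ are
loxodromic isometries of an $\R$-tree then
\begin{equation}\label{cmi}
\max\{\tau(gh),\tau(gh^{-1})\}\geq\tau(g)+\tau(h).
\end{equation}
We also use from there that if the axes of $g$ and $h$ are disjoint, then $gh$
and $gh^{-1}$ are loxodromic with equal translation lengths, and their axes
contain the segment joining the axes of $g$ and $h$.

\begin{thm}\label{neg}
Let $G$ act by isometries on a quasitree with a locally finite orbit having
point stabiliser $K$, and suppose that $(G,K)$ is not geometrically finite.
Then $G$ acts by automorphisms on a locally finite graph $X$ which is a
quasitree, with $K$ a vertex stabiliser, such that no isometric action of $G$
on an $\R$-tree $S$ satisfies $\lambda^{-1}\tau_X\leq\tau_S\leq\lambda\tau_X$
for a constant $\lambda\geq 1$.
\end{thm}
\begin{proof}
The orbit $O$ is infinite, as otherwise the action on a point would show that
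$(G,K)$ is geometrically finite. Take $T$ from Theorem \ref{tree} and define
the height of a vertex to be its distance in $T$ from $O$. Height is
$G$-invariant, so it is bounded on each axis. Only finitely many orbits of
edges have an end of height at most $N$. So by Proposition \ref{axes}, for
every $N$ there is an axis all of whose vertices have height greater than $N$.

Fix $N$. The components of the subgraph spanned by the vertices of height
greater than $N$ fall into finitely many orbits, since each contains a vertex
of height $N+1$. Hence one component $Z$ contains axes whose minimum heights
are arbitrarily large. Choose loxodromic elements $g,h$ with axes in $Z$, such
that every vertex on the axis of $h$ is higher than every vertex on the axis of
$g$. Both preserve $Z$, so the axes of $gh$ and $gh^{-1}$ lie in $Z$ too. Let
$\ell$ be the common translation length of these two products. Their axes meet
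the axis of $h$. Therefore any segment of length $\ell$ in either of them
contains a vertex that is higher than the whole axis of $g$.

Repeating this with larger and larger $N$, we obtain $g_i,h_i,\ell_i$ for
$i\geq 1$ such that the ranges of heights used by the four axes are disjoint
for different $i$. Let $X$ be obtained from $T$ by joining two vertices
whenever, for some $i$, they lie within distance $i\ell_i^2$ of each other on a
$G$-translate of the axis of $g_ih_i$ or $g_ih_i^{-1}$. Then $G$ acts on $X$,
with $K$ the stabiliser of $x_0$. The graph $X$ is locally finite because each
vertex is involved with at most one $i$.

If $x,y$ are adjacent in $X$ then so are any two distinct vertices of the
segment $[x,y]_T$. Hence nearest point projection in $T$ onto a segment does
not increase $X$-distances between vertices. So any two vertices $x,y$ are
joined by a geodesic of $X$ whose vertices lie on $[x,y]_T$. Moreover each
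vertex of $[x,y]_T$ lies on the $T$-segment spanned by some edge of any given
edge path in $X$ from $x$ to $y$, so it is within distance 1 of that path. By
the bottleneck criterion, $X$ is a quasitree.

By considering heights, an edge of $X$ with both ends on the axis of $g_i$
spans a segment of length at most $\ell_i$ in $T$. One with both ends on the
axis of $h_i$ spans length at most $i\ell_i^2$. Using the geodesics just
described, we obtain
\[\tau_X(g_i)\geq\frac{1}{\ell_i},\qquad\tau_X(h_i)>0,\qquad
\tau_X(g_ih_i^{\pm1})\leq\frac{\ell_i}{i\ell_i^2}=\frac{1}{i\ell_i}.\]
If $S$ and $\lambda$ existed then $g_i$ and $h_i$ would be loxodromic on $S$,
and (\ref{cmi}) would give $\lambda/(i\ell_i)\geq 1/(\lambda\ell_i)$. This
fails once $i>\lambda^2$.
\end{proof}

We can now give our main result.

\begin{thm}\label{main}
Let $G$ be any group and let $K$ be the stabiliser of a point in a locally
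finite orbit of some isometric action of $G$ on a quasitree. The following are
equivalent.\\
(i) The pair $(G,K)$ is geometrically finite.\\
(ii) Every isometric action of $G$ on a quasitree, having a locally finite
orbit with stabilisers commensurable with $K$, reduces to an action on a
locally finite tree.\\
(iii) For every action of $G$ by automorphisms on a locally finite graph which
is a quasitree, with vertex stabilisers commensurable with $K$, the translation
length function is within a multiplicative constant of that of some action on
an $\R$-tree.
\end{thm}
\begin{proof}
Theorem \ref{pos} shows that (i) implies (ii). A reduction changes translation
lengths by at most a fixed factor, so (ii) implies (iii). Theorem \ref{neg}
shows that (iii) implies (i).
\end{proof}

\begin{co}
Suppose that $G$ acts metrically properly on some quasitree. Then all of its
metrically proper actions on quasitrees reduce to trees if and only if $G$ is
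the fundamental group of a finite graph of groups with finite edge groups and
locally finite vertex groups. If $G$ is torsion free then this happens if and
only if $G$ is finitely generated.
\end{co}
\begin{proof}
Here the small subgroups are the finite ones. By Lemma \ref{para} every torsion
subgroup of $G$ is locally finite, so the stated condition is geometric
finiteness. In the torsion free case it says that $G$ is free of finite rank,
and $G$ is free anyway by Corollary \ref{proper}.
\end{proof}

\noindent{\bf Example}: By Nagao's theorem (\cite{ser} II.1.6) the infinitely
generated group $SL(2,{\mathbb F}_q[t])$, which acts properly on a Bruhat -
Tits tree, is the amalgam of a finite group and a locally finite group. So all
of its metrically proper actions on quasitrees reduce to locally finite trees.
In contrast, the free group of countably infinite rank acts freely on a locally
finite quasitree $X$ for which there is no coarse equivariant quasi-isometric
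embedding, in either direction, between $X$ and an $\R$-tree. In particular the
coarse embedding in Theorem \ref{tree} (i) cannot in general be improved to a
quasi-isometric embedding.

\section{Quasi-actions}

We finish by replacing the locally finite orbit with the weaker finiteness
condition of \cite{but2}. A quasi-action assigns to the elements of $G$
quasi-isometries with uniform constants, satisfying the axioms for an action up
to uniformly bounded error. Two quasi-actions are equivalent if there is a
coarse $G$-equivariant quasi-isometry between them.

Theorem 1.3 of \cite{but2} concerns a quasi-action whose quasi-orbits are
coarse connected and embed quasi-isometrically both in a tree and in a proper
metric space. It states that this reduces to a cobounded action on a bounded
valence tree (which is bushy or a point), or to a cobounded quasi-action on
$\R$. For quasi-actions on quasitrees we can now say what happens without
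coarse connectedness.

\begin{co}
Let any group $G$ quasi-act on a quasitree $Q$, with quasi-orbits that embed
quasi-isometrically in a proper metric space. Then either the quasi-orbits are
quasi-isometric to $\R$, or the quasi-action is equivalent to an isometric
action on a quasitree with a locally finite orbit. In the latter case Theorems
\ref{tree} and \ref{main} apply to this action.
\end{co}
\begin{proof}
Any quasi-action on a geodesic space is equivalent to an action on a connected
graph (\cite{man} Proposition 4.4). So assume that $Q$ is a graph on which $G$
acts by automorphisms, and that $x_0$ is a vertex. Put
$B_s=\{g\in G\,|\,d(x_0,gx_0)\leq s\}$. The embedding in a proper space
provides $r\in\N$ such that every $B_s$ is covered by finitely many left
translates of $B_r$.

Define $O$ and $O_n$ as before. The stabiliser $G_n$ of $O_n$ contains $B_n$
and has the coarse connected orbit $O_n$, so the theorem just quoted applies
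to it.

Suppose that for some $n\geq r$ the action of $G_n$ reduces to one on a bounded
valence tree, and let $K$ be a vertex stabiliser. Then $K\cdot x_0$ is bounded.
Also $B_r$, and hence every $B_s$, is covered by finitely many cosets $gK$.
(Thus $K$ is a coarse stabiliser in the sense of \cite{mar}.) Add to $Q$ one
new vertex for each coset $gK$, joined to all points of $gK\cdot x_0$. The
inclusion of $Q$ in this new graph is an equivariant quasi-isometry, and the
new vertices form a locally finite orbit.

Otherwise $O_n$ is quasi-isometric to $\R$ for all $n\geq r$. These sets all
contain $O_r$, so they have the same two limit points, and this pair is
preserved by $G=\bigcup G_n$. The translates $gO_r$ are then uniform
quasigeodesics with the same endpoints. By stability of quasigeodesics they lie
in a bounded neighbourhood of $O_r$, so $O$ is quasi-isometric to $\R$.
\end{proof}

\end{document}
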